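\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}
\newcommand{\CHn}{\CC H^n}
\newcommand{\ee}{\mathbf e}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Canonical singularities of arbitrary arithmetic ball quotients}
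\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an imaginary quadratic field and a dimension $n\geq2$. We show that the toroidal compactification of $\Gamma\backslash\CHn$ has canonical singularities for every arithmetic lattice $\Gamma\subset PU(n,1)$ over this field if and only if the discriminant is not $-3$, $-4$, $-8$ and $n$ is $6$, $8$ or at least $10$. In all other cases we give an exact criterion on $\Gamma$. We also characterise the CM fields over which the singularities are canonical in large dimension.
\end{abstract}
\maketitle

\section{Introduction}
Pluricanonical forms on the smooth locus of a variety with canonical singularities extend to a resolution. For this reason the study of the Kodaira dimension of a modular variety usually starts with its singularities, as in the work of Y.-S.~Tai \cite{Tai} on Siegel modular varieties and of V.~Gritsenko, K.~Hulek and G.K.~Sankaran \cite{GHS} on orthogonal ones.

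The unitary case was taken up by N.~Behrens \cite{Beh}. Let $\Lambda$ be a hermitian lattice of signature $(n,1)$ over an imaginary quadratic field of discriminant $D$, and let $\Gamma$ be the image in $PU(n,1)$ of a subgroup of finite index in $U(\Lambda)$. We call such groups \emph{linear}. Behrens proved that the toroidal compactification $(\Gamma\backslash\CHn)^*$ has canonical singularities if $n\geq13$ and $D\neq-3,-4,-8$. The bound $n\geq5$ appears in a preprint of Y.~Maeda \cite{Mae}. Recently S.~Horinaga and Y.~Maeda found the sharp bound in the orthogonal case and also refined Behrens' theorem \cite[Theorems 9.1, 9.14 and 9.23]{HM1}. M.~Watson \cite{Wat} classified the non-canonical cyclic quotient types for $D=-3$, boundary included.

Not every arithmetic lattice is linear. In general it contains classes of unitary similitudes, and an element of finite order need not be represented by a matrix of finite order. (For domains of types DIII and IV, arithmetic subgroups of the adjoint group are considered in \cite{HM2}.) The usual decomposition into cyclotomic representations is then not available, and the answer turns out to be different. In this paper we treat all arithmetic lattices and all discriminants, and then pass to CM fields. The linear case over imaginary quadratic fields comes out along the way. It overlaps with \cite{HM1,Mae,Wat}; we have not made a detailed comparison and claim no priority for it.

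The paper is organised as follows.

In section \ref{SecDef} we show that the exponents of an elliptic element are permuted by an \emph{affine} action of a Galois group on $\QQ/\ZZ$. We also construct groups with prescribed exponents.

In section \ref{SecInt} we give a form of the Reid--Tai criterion which remains necessary and sufficient in the presence of quasi-reflections. We then list all elliptic elements with Reid--Tai sum less than $1$. The method is to look at differences of exponents, and it needs no computer calculation.

In section \ref{SecBd} we do the same at the cusps and obtain the main result.

\begin{mainA}
Let $n\geq2$, let $\Gamma\subset PU(n,1)$ be any non-cocompact arithmetic lattice, and let $D$ be the discriminant of its imaginary quadratic field.
\begin{itemize}
\item[(i)] Let $D\neq-3,-4,-8$. Then $(\Gamma\backslash\CHn)^*$ has canonical singularities if $n\geq10$ or $n\in\{6,8\}$. For linear $\Gamma$ it suffices that $n\geq5$ and $(D,n)\neq(-7,5)$. At boundary points the singularities are canonical for all $n$ and $\Gamma$.
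\item[(ii)] Both ranges are exact. For every pair $(D,n)$ outside the first (resp.\ second) range there is an arithmetic (resp.\ linear) group whose quotient is not canonical. This includes all $n$ when $D=-3,-4,-8$.
\item[(iii)] For all $D$, $n$ and $\Gamma$ the discrepancies are at least $-2/3$, and each component of the non-canonical locus has codimension at most $6$. Theorem \ref{ThmAll} describes this locus exactly.
\end{itemize}
\end{mainA}

Section \ref{SecCM} deals with CM fields of higher degree, where the quotients are compact. We call a CM field $E\subset\CC$ \emph{exceptional} if there is a root of unity $\zeta\neq\pm1$ such that the arguments in $(0,2\pi)$ of its conjugates over $E$ add up to less than $2\pi$. The exceptional imaginary quadratic fields are those with $D=-3,-4,-8$. Let $m_d$ be the largest integer $m$ with $\varphi(m)\leq2d$.

\begin{mainB}
Let $E$ be a CM field of degree at most $2d$.
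\begin{itemize}
\item[(i)] If $E$ is exceptional, there are non-canonical ball quotients over $E$ in every sufficiently large dimension.
\item[(ii)] If $E$ is not exceptional, all ball quotients over $E$ of dimension $n\geq C_\varepsilon d^{1+\varepsilon}$ have canonical singularities. Here $C_\varepsilon$ depends only on $\varepsilon>0$.
\item[(iii)] If $E$ contains no imaginary abelian field, then $n\geq2m_d-2$ suffices. For every $d\geq2$ there is such a field with a non-canonical quotient of dimension $2m_d-3$.
\end{itemize}
\end{mainB}

The numbers $2m_d-2$ are $10,22,34,58,\dots$, the first being the bound of Theorem A. Since $m_d\geq6d$, the exponent $1$ in (ii) cannot be lowered. We do not determine the exact range for each individual field of degree greater than $2$.

\section{Definitions and basic facts}\label{SecDef}
Let $E\subset\CC$ be a CM field with ring of integers $\sO$, and let $n\geq2$. Let $(W,h)$ be a hermitian space over $E$ which has signature $(n,1)$ at the given place and is definite at the other infinite places. The ball $\CHn$ is the set of negative lines in $W\otimes_E\CC$.

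An \emph{arithmetic group over $E$} is a subgroup $\Gamma\subset PU(n,1)$ commensurable with the image of $U(\Lambda)$, for an $\sO$-lattice $\Lambda$ in such a space $W$. By \cite{Bor} it consists of rational points of the adjoint group. Thus every $g\in\Gamma$ is represented by an $E$-linear similitude $\tilde g$ of $W$, unique up to $E^*$. The non-cocompact arithmetic lattices of $PU(n,1)$ are, up to conjugacy, the arithmetic groups over imaginary quadratic fields; see e.g.\ \cite{ES}.

We write $\ee(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\ZZ$. Elements of $\QQ/\ZZ$ are identified with their representatives in $[0,1)$. For a finite multiset $S$ in $\QQ/\ZZ$ we denote the sum of these representatives by $\Sigma(S)$. If a linear map $g$ of finite order has eigenvalues $\ee(x_1),\dots,\ee(x_n)$, we call the $x_j$ its \emph{exponents}, $(x_1,\dots,x_n)$ its \emph{type}, and $\Sigma(g)=\sum x_j$ its \emph{Reid--Tai sum}.

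Let $g\in\Gamma$ fix $[\omega]\in\CHn$. Then $g$ has finite order. Write $\tilde g\omega=\alpha\omega$, and let $(x_1,\dots,x_n)$ be the type of $g$ on the tangent space $\Hom(\CC\omega,\omega^\perp)$.

\begin{definition}
The \emph{spectrum} of $g$ is the multiset $S=\{0,x_1,\dots,x_n\}$. We call $g$ \emph{liftable} if $\tilde g$ can be chosen of finite order.
\end{definition}

The eigenvalues of $\tilde g$ are the numbers $\alpha\,\ee(x)$ for $x\in S$, and $\Sigma(g)=\Sigma(S)$. If $\Gamma$ is linear then $g$ is liftable, because stabilisers in $U(\Lambda)$ are finite.

\subsection{The Galois action on the spectrum}
Let $\sG=\Gal(\overline\QQ/E)$, let $\chi:\sG\to\widehat\ZZ^*$ be the cyclotomic character, and let $H$ be its image. The index of $H$ is $[E\cap\Qab:\QQ]$. We write $H_m$ for the image of $H$ in $(\ZZ/m\ZZ)^*$.

Some power of $\tilde g$ is scalar, so some power of $\alpha$ lies in $E^*$. Hence the rule $\sigma(\alpha\,\ee(x))=\alpha\,\ee(\sigma x)$ defines an action of $\sG$ on $\QQ/\ZZ$, namely
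\begin{equation}\label{EqAction}
\sigma x=\chi(\sigma)x+b(\sigma),\qquad \ee(b(\sigma))=\sigma(\alpha)/\alpha .
\end{equation}
It preserves the multiset $S$, since the characteristic polynomial of $\tilde g$ has coefficients in $E$. A point $z\in\QQ/\ZZ$ is fixed if and only if $\alpha\,\ee(z)\in E$. So $g$ is liftable if and only if the action has a fixed point in $\QQ/\ZZ$.

By an \emph{orbit} we mean an orbit of \eqref{EqAction}, and $O_0$ denotes the orbit of $0$. Orbits of the linear action $x\mapsto\chi(\sigma)x$ are called \emph{$H$-orbits}. The standard trace form construction shows that there is no further restriction on $S$.

\begin{lemma}\label{LemReal}
Let $\alpha\in E\Qab$ have a power in $E^*$. Let $S\ni0$ be a multiset of $n+1$ points which is invariant under \eqref{EqAction}. Then there are an arithmetic group $\Gamma$ over $E$ and a point of $\CHn$ whose stabiliser is generated by an element with spectrum $S$. If $\alpha$ is a root of unity, $\Gamma$ can be taken linear.
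\end{lemma}
\begin{proof}
Write $S$ as a sum of orbits $O_0,\dots,O_s$ and pick $y_j\in O_j$ with $y_0=0$. Put $\lambda_j=\alpha\,\ee(y_j)$. The fields $L_j=E(\lambda_j)$ are CM fields. Complex conjugation commutes with $\sG$ on $E\Qab$, so $\lambda_j\overline{\lambda_j}=\alpha\overline\alpha$ is fixed by $\sG$ and lies in $E$. Choose $a_0$ in the real subfield of $L_0$, negative at the given embedding and positive at all others. Put $a_j=1$ for $j>0$ and
\[
W=\bigoplus_j L_j,\qquad h(u,v)=\sum_j\operatorname{Tr}_{L_j/E}(a_ju_j\overline{v_j}).
\]
This form has the required signatures. Multiplication by $(\lambda_j)$ is a similitude $\tilde g$ with eigenvalues $\alpha\,\ee(x)$, $x\in S$, and it acts by $\alpha$ on a negative line. Its class $g$ has finite order.

Take a torsion-free subgroup of finite index in the image of some $U(\Lambda)$, and let $\Gamma_0$ be the intersection of its conjugates under $\langle g\rangle$. Then $\Gamma=\Gamma_0\rtimes\langle g\rangle$ is arithmetic. The stabiliser of the negative line injects into $\Gamma/\Gamma_0$, so it equals $\langle g\rangle$. If $\alpha$ is a root of unity, take $\Lambda=\bigoplus\sO[\lambda_j]$, so that $\tilde g\in U(\Lambda)$.
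\end{proof}

\begin{lemma}\label{LemDiff}
Let $S$ be a spectrum with $\Sigma(S)<1$. Then the action \eqref{EqAction} factors through the abelian group $H$. In particular the permutation group $A_O$ induced on an orbit $O\subset S$ is abelian and simply transitive. For $1\neq\tau\in A_O$ the following hold.
\begin{itemize}
\item[(i)] The differences $\tau x-x$, $x\in O$, run through a single non-zero $H$-orbit, each value occurring equally often. If $m(\tau)$ is their common order, then $H_{m(\tau)}$ is a quotient of $A_O$.
\item[(ii)] If $\tau$ has order $p$ and is induced by $c\in H$, then $1+c+\dots+c^{p-1}\equiv0\pmod{m(\tau)}$.
\end{itemize}
\end{lemma}
\begin{proof}
An element of $\ker\chi$ acts as a translation preserving $S$. If this translation has order $t\geq2$, then $S$ is a sum of $(n+1)/t$ cosets of $\frac1t\ZZ/\ZZ$. This gives $\Sigma(S)\geq\frac{n+1}t\cdot\frac{t-1}2\geq1$, because $t\mid n+1$ and $n+1\geq3$. So $\ker\chi$ acts trivially.

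By commutativity $\tau\sigma x-\sigma x=\chi(\sigma)(\tau x-x)$, which gives (i). For (ii) add up the equations $\tau^{j+1}x-\tau^jx=c^j(\tau x-x)$ for $0\leq j<p$.
\end{proof}

\section{The interior}\label{SecInt}
Near the image of $[\omega]$ the variety $\Gamma\backslash\CHn$ is analytically isomorphic to $V/G$, where $V$ is the tangent space and $G$ is the stabiliser. We first discuss such quotients in general.

\subsection{The Reid--Tai criterion with quasi-reflections}
Let $G\subset\GL(V)$ be finite and $g\in G$. For a quasi-reflection $s\in G$ let $v_g(s)$ be the smallest exponent of $g$ whose eigenspace is not contained in the mirror $\Fix(s)$. Thus $v_g(s)=0$ unless the mirror contains $\Fix(g)$. Put
\[
\Sigma_G(g)=\Sigma(g)+\sum_s v_g(s),
\]
where $s$ runs over all quasi-reflections in $G$. We call $g$ \emph{critical} if $\Sigma(g)<1$ and $g$ has at least two non-zero exponents.

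Without quasi-reflections the next statement is the criterion of \cite{Reid,Tai}. The proof uses the valuations of Ito and Reid \cite{IR}, and the statement is in the spirit of the McKay correspondence for pairs \cite{Yas}.

\begin{proposition}\label{PropRT}
The non-canonical locus of $V/G$ is the union of the images of $\Fix(g)$ over all critical $g$ with $\Sigma_G(g)<1$. If it is not empty, the minimal discrepancy is the minimum of $\Sigma_G(g)-1$ over these $g$.
\end{proposition}
\begin{proof}
Let $Y=V/G$. The ramification divisor of $V\to Y$ is $R=\sum_s\Fix(s)$. Let $P$ be a prime divisor over $Y$, and let $P'$ be a prime divisor over $V$ lying above $P$, with ramification index $r$. By \cite[proof of Proposition 5.20]{KM} the discrepancies satisfy
\begin{equation}\label{EqDisc}
r\,(a(P,Y)+1)=a(P',V)+1+\ord_{P'}R .
\end{equation}

Suppose that $a(P,Y)<0$. Then $r>1$. The inertia group of $P'$ is cyclic of order $r$ and acts trivially on the residue field. It has a generator $g$ which multiplies a uniformiser by $\ee(1/r)$ to first order. Choose linear coordinates with $z_j\circ g=\ee(x_j)z_j$. Then $\ord_{P'}z_j\equiv rx_j\pmod r$, so $\ord_{P'}z_j\geq rx_j$. In particular the centre of $P'$ lies in $\Fix(g)$.

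The coordinate hyperplanes form a log canonical pair with $V$, so $a(P',V)+1\geq r\Sigma(g)$. The equation of $\Fix(s)$ involves only those $z_j$ with $x_j\geq v_g(s)$, so $\ord_{P'}R\geq r\sum_sv_g(s)$. Hence \eqref{EqDisc} gives $\Sigma_G(g)\leq a(P,Y)+1<1$. If $g$ were a quasi-reflection with non-zero exponent $x$, its powers would give $\Sigma_G(g)\geq rx\geq1$. So $g$ is critical.

Conversely let $g\neq1$, and let $v$ be the monomial valuation with $v(z_j)=x_j$. Its centre is $\Fix(g)$. Write $v=c\cdot\ord_{P'}$ with $c>0$, and let $P$ be the divisor below $P'$. Then $c$ times the right side of \eqref{EqDisc} equals $\Sigma_G(g)$. As $v$ is integral on $g$-invariant polynomials, $cr$ is a positive integer. Therefore $a(P,Y)+1=\Sigma_G(g)/(cr)\leq\Sigma_G(g)$.
\end{proof}

\subsection{Orbits with small sum}
From here until the end of section \ref{SecBd} the field $E$ is imaginary quadratic, with discriminant $D$ and $w$ units. The group $H$ is the kernel of the quadratic character of $E$, which is odd. Hence
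\begin{equation}\label{EqH}
\pm H_m=(\ZZ/m\ZZ)^*\ \text{ for all }m,\qquad H_m\neq(\ZZ/m\ZZ)^*\iff D\mid m .
\end{equation}

\begin{lemma}\label{LemMean}
For $m\geq2$ the mean $\kappa(m)$ of $\|j/m\|$ over $j\in(\ZZ/m\ZZ)^*$ is at least $\frac14-\frac1{2m}$.
\end{lemma}
\begin{proof}
The sum of $\|j/l\|$ over all $j$ modulo $l$ is $\frac l4$ for even $l$ and $\frac l4-\frac1{4l}$ for odd $l$. By M\"obius inversion $4\varphi(m)\kappa(m)=\varphi(m)-\sum\mu(m/l)/l$, where $l$ runs over the odd divisors of $m$. The last sum vanishes if $4\mid m$. Otherwise its absolute value is $\frac1{m'}\prod_{p\mid m'}(p-1)\leq2\varphi(m)/m$, where $m'$ is the odd part of $m$.
\end{proof}

The \emph{shape} of a finite set $O\subset[0,1)$ is $O-\min O$. The \emph{width} of a pair $\{x,x'\}$ is $\|x-x'\|$. In the lists below a subscript means that the set occurs only for that value of $D$.

\begin{proposition}\label{PropOrbits}
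Let $O$ be an orbit of $k$ points in a spectrum $S$ with $\Sigma(S)<1$. Then $k\leq4$.
\begin{itemize}
\item[(i)] If $k=2$, then $O$ has width $1/m$ with $m\in\{2,3,4,6\}$ and $D\nmid m$.
\item[(ii)] If $k=3$, then $D=-7$ and $O$ cuts $\RR/\ZZ$ into arcs of lengths $\frac17,\frac27,\frac47$. In particular $\Sigma(O)\geq\frac47$.
\item[(iii)] If $k=4$, then the shape of $O$ is one of
\begin{gather*}
\tfrac1{10}\{0,1,3,4\},\qquad \tfrac1{12}\{0,2,3,5\}\ \ (D\neq-3,-4),\\
\tfrac1{20}\{0,2,3,9\}_{-4},\qquad \tfrac1{20}\{0,1,3,14\}_{-4},\qquad \tfrac1{15}\{0,1,3,7\}_{-15},\\
\tfrac1{30}\{0,1,7,18\}_{-15},\qquad \tfrac1{20}\{0,1,4,13\}_{-20},\qquad \tfrac1{20}\{0,3,4,11\}_{-20}.
\end{gather*}
\end{itemize}
\end{proposition}
\begin{proof}
We use Lemma \ref{LemDiff} and \eqref{EqH} throughout. For $\tau\neq1$ in $A_O$ the order of $H_{m(\tau)}$ divides $k$, so $\varphi(m(\tau))\mid2k$. If $\tau$ is an involution then $-1\in H_{m(\tau)}$, so $H_{m(\tau)}$ is the full group of units. This proves (i).

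\emph{The case $k=3$.} Here $m=m(\tau)$ divides $1+c+c^2$, so it is odd and not divisible by $9$. Thus $m=3$, or $m=7$ and $D=-7$. In the first case $\Sigma(O)\geq1$. In the second $c\equiv2$ or $4\pmod7$, which gives (ii).

\emph{The case $k\geq5$.} Let $y_0<\dots<y_{k-1}$ be the points of $O$. Choose $\tau$ such that some $\|\tau x-x\|$ is the smallest distance between two points of $O$, and put $m=m(\tau)$. Then $y_j\geq j/m$. If $y$ is a median of $O$, we have
\[
k\,\kappa(m)=\sum_{x\in O}\|\tau x-x\|\leq2\sum_j|y_j-y| .
\]
The sum $\sum_j|y_j-y|$ is the sum of the $\lfloor k/2\rfloor$ largest points minus the sum of the $\lfloor k/2\rfloor$ smallest. With $N_k=\lfloor(k-1)^2/4\rfloor$ and Lemma \ref{LemMean} we get
\begin{equation}\label{EqBound}
\Sigma(O)\geq\frac k2\kappa(m)+\frac{N_k}m\geq\frac k8+\frac{N_k-k/4}m .
\end{equation}
This excludes $k\geq8$. It also excludes $k=7$, where $\varphi(m)\mid14$ forces $m\leq6$. For $k=5$ it gives $m\geq8$, so $m\in\{11,22\}$. As $\tau$ has order $5$, the number $m$ is odd. But $\kappa(11)=\frac3{11}$, and then \eqref{EqBound} gives $\Sigma(O)\geq\frac{23}{22}$.

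Let $k=6$. By \eqref{EqBound} we have $m>18$. Since $H_{13}$ and $H_{26}$ have order $12$, this leaves $m\in\{21,28,36,42\}$. Let $\rho\in A_O$ have order $3$; it divides $O$ into two triples. By Lemma \ref{LemDiff} we have $m(\rho)\in\{3,7,21\}$. If $m(\rho)$ is $3$ or $7$, each triple has sum at least $\frac47$, which is impossible. If $m(\rho)=21$, the multiplier of $\rho$ is $4$ or $16$ modulo $21$. By \eqref{EqH} one triple then cuts the circle into arcs $\frac1{21}(1,4,16)$ and the other into arcs $\frac1{21}(2,8,11)$, in some order. The two smallest possible sums of their shapes are $\frac6{21},\frac9{21}$ and $\frac{12}{21},\frac{15}{21}$ respectively. So the triples are
\[
z+\tfrac1{21}\{0,1,5\},\qquad z'+\tfrac1{21}\{0,2,10\},\qquad z,z'\geq0,\quad z+z'<\tfrac1{21}.
\]
Thus $1/m\leq|z-z'|<\frac1{21}$ and $m\in\{28,36,42\}$. The six numbers $\|\tau x-x\|$ are the six reduced fractions $j/m<\frac12$, and three of these exceed $\frac27$. But five points of $O$ lie in $[0,\frac27)$, so at most two of the six numbers can exceed $\frac27$. This is a contradiction.

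\emph{The case $k=4$ with $A_O$ cyclic.} Let $\tau$ be a generator, induced by $c$, and put $m=m(\tau)$. Then $H_m=\langle c\rangle$ and $m\mid(1+c)(1+c^2)$. For a suitable $x\in O$ we have $\tau x-x=\pm1/m$, and so
\[
O=x\pm\tfrac1m\{0,1,1+c,1+c+c^2\}.
\]
From $\Sigma(O)\geq6/m$ and $\varphi(m)\mid8$ we get $m\in\{8,10,12,15,16,20,24,30\}$. If $c^2\equiv1\pmod m$, then $m(\tau^2)=2$ and $\Sigma(O)\geq1$. This rules out $m=8,12,24$, and also $m=16$, where $c\equiv-1\pmod 8$. In the remaining cases we may assume $c\equiv2\pmod5$, after inverting $\tau$ if necessary. If $3\mid m$ then $c\equiv-1\pmod3$. The possibilities are as follows, with arcs given in cyclic order and in units of $1/m$.
\[
\begin{array}{c|ccccc}
(m,c)&(10,7)&(20,17)&(15,2)&(30,17)&(20,7)\\ \hline
D&\text{any}&-4&-15&-15&-20\\
\text{arcs}&1,6,1,2&1,6,11,2&1,2,4,8&1,6,11,12&1,7,9,3
\end{array}
\]
The shape of $O$ has sum $(3l_1+2l_2+l_3)/m$, where $l_1,l_2,l_3$ are consecutive arcs read in either direction. The readings with sum less than $1$ give the seven shapes in (iii) with denominator different from $12$.

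\emph{The case $k=4$ with $A_O$ not cyclic.} For each $\tau\neq1$ the group $(\ZZ/m(\tau)\ZZ)^*$ is a quotient of $(\ZZ/2\ZZ)^2$, and $m(\tau)\neq2$ as before. So $m(\tau)\in\{3,4,6,8,12\}$. We measure in units of $\frac1{24}$. Whenever $O$ is split into two pairs, their widths are $(2,10)$, $(3,9)$, $(4,4)$, $(6,6)$ or $(8,8)$. Let the shape be $0<y_1<y_2<y_3$, with $y_1+y_2+y_3<24$.

If $y_1=2$, then $y_3\geq y_2+10$. This forces $(y_2,y_3)=(4,14)$, but the width $y_3-y_1=12$ is not allowed. If $y_1=3$, then $y_2\geq6$ and $y_3\geq15$. If $y_1=6$, then $y_2\geq8$ and $y_3\geq14$. In both cases the sum is too large. So $y_1=4$, and then $(y_2,y_3)=(6,10)$. Here some $m(\tau)$ equals $12$, so $D\nmid12$.
\end{proof}

\begin{lemma}\label{LemFour}
If a spectrum $S$ with $\Sigma(S)<1$ contains an orbit $O$ of four points, then $S=O$.
\end{lemma}
\begin{proof}
Let $x=\min O$ and let $\Sigma_0$ be the sum of the shape of $O$, so that $\Sigma(O)=\Sigma_0+4x$. By Proposition \ref{PropOrbits} we have $\Sigma_0=\frac7{10}$ and $D=-4$, or $\Sigma_0=\frac{11}{15}$ and $D=-15$, or $\Sigma_0\geq\frac45$. Suppose that $S$ contains a further orbit $O'$. If $x\neq0$ we take $O'=O_0$. Since $\Sigma(O')<\frac3{10}$, either $O'=\{y\}$, or $O'=\{y,y+v\}$ with $v\in\{\frac16,\frac14\}$.

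Let $O'=\{y\}$. Then $O-y$ is an $H$-orbit of four elements, whose common order $M$ is at most $30$. If $y=0$, then $\ee(\Sigma(O))\in E$, so $\Sigma(O)\leq1-\frac1w$. This contradicts $\Sigma(O)\geq\Sigma_0+\frac4{30}$. So $y\neq0$ and $x=0$. For even $M$, differences of elements of order $M$ have order dividing $M/2$. Hence $O$ is
\[
\tfrac1{20}\{0,2,6,8\},\qquad\tfrac1{24}\{0,4,6,10\}\qquad\text{or}\qquad\tfrac1{30}\{0,2,6,14\},
\]
with $M=20$, $M=24$ or $M\in\{15,30\}$ respectively. As all elements of $O-y$ have order $M$, we get $20y\equiv9\pmod{10}$, $24y\equiv5\pmod6$ or $30y\equiv13\pmod{15}$. In each case $\Sigma_0+y>1$.

Let $O'=\{y,y+v\}$, so that $4x+2y<1-v-\Sigma_0$. The $H$-orbit of $t=y-x\neq0$ consists of differences between points of $O'$ and points of $O$. It has at most eight elements, so the order $M$ of $t$ is at most $60$. Hence $4x+2y\geq2|t|\geq\frac1{30}$. In view of Proposition \ref{PropOrbits}(i) this leaves $v=\frac16$ and $\Sigma_0\in\{\frac7{10},\frac{11}{15}\}$. Note that $\sG$ acts on $O'$ through $H_3$.

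If $\Sigma_0=\frac7{10}$, then $\sG$ acts on $O$ through $H_{20}$, and $H_{60}=H_{20}\times H_3$. So $\sG$ is transitive on $O\times O'$, and all eight differences have order $M$. Two of them differ by $\frac16$ and two by $\frac3{20}$, so $M=60$. But two elements of order $60$ cannot differ by $\frac9{60}$.

If $\Sigma_0=\frac{11}{15}$, then $\sG$ acts on $O\cup O'$ through $H_{15}$. So $\ee(t)\in\QQ(\ee(\frac1{15}))$ and $M\mid30$. From $4x+2y<\frac1{10}$ we get $t=\frac1{30}$. Then $y+\frac16=x+\frac3{15}$ lies in both $O$ and $O'$, which is impossible.
\end{proof}

\subsection{Singularities in the interior}
We can now put the orbits together.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\[
\begin{array}{|r|c|c|c|l|c|}
\hline
&D&\alpha&O_0&\text{further orbits}&n\leq\\ \hline\hline
1&\text{any}&1&\{0\}&\{\frac jw\}\ (0\leq j<w),\ \ \frac1{12}\{1,7\}_{-3},&\infty\\
&&&&\frac1{12}\{1,5\}_{-4},\ \frac18\{1,5\}_{-4},\ \frac18\{1,3\}_{-8}&\\
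2&\neq-3&\ee(-\frac16)&\{0,\frac13\}&\{0,\frac13\},\ \{\frac16\},\ \{\frac5{12}\}_{-4},\ \frac1{24}\{1,13\}_{-4}&4\\
3&\neq-4&\ee(-\frac14)&\{0,\frac12\}&\{\frac14\},\ \{\frac1{12}\}_{-3},\ \{\frac5{12}\}_{-3}&2\ (6_{-3})\\
4&-4&\ee(\frac16)&\{0,\frac23\}&\{\frac1{12}\}&4\\
5&-4&\ee(\frac18)&\{0,\frac12\}&\{\frac18\},\ \{\frac38\}&4\\
6&-7&\ee(\frac17)&\frac17\{0,1,3\}&\{\frac5{14}\}&3\\
7&-7&\ee(\frac37)&\frac17\{0,2,3\}&\{\frac1{14}\}&5\\
8&-7&\ee(\frac57)&\frac17\{0,1,5\}&\text{none}&2\\
9&-8&\ee(\frac18)&\{0,\frac14\}&\{0,\frac14\},\ \{\frac38\}&5\\
10&-8&\ee(\frac38)&\{0,\frac34\}&\{\frac18\}&2\\ \hline
11&\neq-3&\sqrt3\,\ee(-\frac1{12})&\{0,\frac16\}&\{0,\frac16\},\ \frac1{12}\{1,7\},&9\\
&&&&\frac1{12}\{3,5\}_{-4},\ \frac1{24}\{5,11\}_{-24}&\\
12&-4&\sqrt3\,\ee(\frac18)&\{0,\frac12\}&\frac1{24}\{1,5\}&3\\
13&\neq-4,-8&\sqrt2\,\ee(-\frac18)&\{0,\frac14\}&\{0,\frac14\},\ \frac1{12}\{2,5\}_{-3},\ \frac1{24}\{1,13\}_{-3}&5\\
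14&-3&\sqrt2&\{0,\frac12\}&\frac1{24}\{1,7\}&3\\ \hline
\end{array}
\]
\caption{Spectra with sum less than $1$. A subscript restricts an entry to that value of $D$.}\label{Tab}
\end{table}

\begin{theorem}\label{ThmList}
The spectra with $\Sigma(S)<1$ that occur in arithmetic groups over $E$ are exactly the following:
\begin{itemize}
\item[(a)] the sets in Proposition \ref{PropOrbits}(iii), for which $n=3$;
\item[(b)] the multisets with at least three elements and sum less than $1$ that consist of the set $O_0$ in a row of Table \ref{Tab} and any number of copies of the further orbits in that row.
\end{itemize}
The spectrum of a liftable element is as in (a) or comes from rows 1--10. Row 1 lists all $H$-orbits with sum less than $1$.
\end{theorem}
\begin{proof}
By Lemma \ref{LemFour} we may assume that all orbits in $S$ have at most three points. We will scale $\tilde g$ so that its eigenvalues have the form $\sqrt q\,\ee(\theta)$ with $q\in\{1,2,3\}$. We then list the sets of $\theta$ that can correspond to an orbit in $S$. Each list is to be taken together with its translates by $\frac1w\ZZ$.

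If $g$ is liftable we take $q=1$. By \eqref{EqH} a root of unity of degree at most $3$ over $E$ has order $1,2,3,4,6$, or an order in $\{7,8,9,12,14,18\}$ that is divisible by $D$. The orders $9$ and $18$ are excluded by Proposition \ref{PropOrbits}(ii). So the list is
\begin{equation}\label{EqList1}
\begin{gathered}
\{0\},\qquad\{\pm\tfrac16\}\ (D\neq-3),\qquad\{\pm\tfrac14\}\ (D\neq-4),\\
\tfrac18\{1,5\}_{-4},\qquad\tfrac18\{1,3\}_{-8},\qquad\tfrac17\{1,2,4\}_{-7},\qquad\tfrac17\{3,5,6\}_{-7}.
\end{gathered}
\end{equation}

Suppose that $g$ is not liftable, so that $\sG$ has no fixed point in $\QQ/\ZZ$. An orbit of three points spans a coset of $\frac17\ZZ/\ZZ$, on which $\sG$ acts through a group of order $3$. A pair of width $\frac13$ spans a coset of $\frac13\ZZ/\ZZ$. Either coset would contain a fixed point. So $S$ consists of at least two pairs, of widths $\frac12$, $\frac14$ or $\frac16$, and at most one has width $\frac12$.

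Let $1/m$ be the smallest width and put $q=m/2\in\{2,3\}$. A pair of this width corresponds to conjugate eigenvalues $\lambda$ and $\lambda\,\ee(\frac1m)$, whose sum lies in $E^*$. Scaling this sum to $q$ gives $\lambda=\sqrt q\,\ee(-\frac1{2m})$. We have $D\nmid m$. If $q=2$ then also $D\neq-8$, since otherwise $\tilde g/\sqrt{-2}$ would have finite order.

Consider any pair of eigenvalues $\sqrt q\,\ee(\theta\pm\frac1{2m})$ forming an orbit. Its sum is $q\,\ee(\theta)$, so $\theta\in\frac1w\ZZ$. For a pair $\pm\sqrt q\,\ee(\theta)$ the product shows that $\theta\in\frac1{2w}\ZZ$. Finally, if $q=3$, a pair $\sqrt3\,\ee(\theta\pm\frac18)$ has sum $\sqrt6\,\ee(\theta)$. If this lies in $E$, then $2$ and $3$ ramify. Hence $w=2$, $D=-24$ and $\theta=\pm\frac14$. So the list is
\begin{equation}\label{EqList2}
\{\pm\tfrac1{2m}\},\qquad\{0,\tfrac12\},\qquad\tfrac1{2w}+\{0,\tfrac12\},\qquad\tfrac18\{1,3\}_{-24}\ \ (q=3).
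\end{equation}

Now $\alpha=\sqrt q\,\ee(\beta)$, where $\beta$ belongs to one of the listed sets and matters only modulo $\frac1w\ZZ$. For each such $\beta$ we subtract $\beta$ from the sets in \eqref{EqList1} or \eqref{EqList2} and their translates. We keep those orbits $O$ for which $\Sigma(O_0)+\Sigma(O)<1$. The result is Table \ref{Tab}. The values of $\beta$ that do not appear there are excluded as follows.
\begin{itemize}
\item $q=1$, $w=2$, $\beta=\frac16$. Here $\Sigma(O_0)=\frac23$, and every orbit has sum at least $\frac13$.
\item $q=1$, $D=-7$, $\beta=\frac27,\frac47,\frac67$. Here $\Sigma(O_0)>1$.
\item $q>1$, $\beta=\frac1{2m}$. Here $\Sigma(O_0)=1-\frac1m$, and every pair has sum at least $\frac1m$.
\item $q>1$, $\beta\in\frac1{2w}\ZZ$, apart from rows 12 and 14. Here $\Sigma(O_0)=\frac12$, and every pair of width $\frac1m$ has sum at least $\frac12$.
\item $q=3$, $D=-24$, $\beta=\frac18$ resp.\ $\frac38$. Here $\Sigma(O_0)=\frac14$ resp.\ $\frac34$, and every pair of width $\frac16$ has sum at least $\frac34$ resp.\ $\frac14$.
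\end{itemize}

Conversely, the multisets in (b) occur by Lemma \ref{LemReal}, with $\alpha$ as in the table. For $\frac1{12}\{0,2,3,5\}$ take $\alpha=(1-i)(1+\ee(-\frac16))$. For the other sets in (a) let $(m,c)$ be as in the proof of Proposition \ref{PropOrbits}. The extension $E(\ee(\frac1m))/E$ is cyclic of degree $4$, with generator $\tau$ corresponding to $c$, and $\ee(\pm\frac1m)$ has norm $1$. By Hilbert's Theorem 90 it equals $\tau(\lambda)/\lambda$ for some $\lambda$. We take for $\alpha$ the appropriate conjugate of $\lambda$.
\end{proof}

In a type we write $x^{(a)}$ for an entry $x$ repeated $a$ times.

\begin{theorem}\label{ThmInt}
The variety $\Gamma\backslash\CHn$ has canonical singularities for all arithmetic groups $\Gamma$ over $E$ if and only if $D\neq-3,-4,-8$ and $n\notin\{2,3,4,5,7,9\}$. It has canonical singularities for all linear $\Gamma$ if and only if $D\neq-3,-4,-8$, $n\geq5$ and $(D,n)\neq(-7,5)$.
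\end{theorem}
\begin{proof}
Let $D\neq-3,-4,-8$ and $n\geq5$. Row 1 then gives only the identity and reflections. So by Theorem \ref{ThmList} a critical element has one of the types
\[
\tfrac1{14}(4,6,1,1,1)_{-7},\qquad\tfrac14(1,1,1,0,0),\qquad\tfrac16(1^{(a)},0^{(a-1)})\quad(a=3,4,5).
\]
Only the first can belong to a liftable element. By Proposition \ref{PropRT} the stated conditions are sufficient.

For necessity we use Lemma \ref{LemReal}, which gives groups with a cyclic stabiliser $G=\langle g\rangle$ of any type in Table \ref{Tab}. The three types above generate groups without quasi-reflections, so they give non-canonical points. This settles $n=5,7,9$ for $D\neq-3$, and the linear case $(-7,5)$.

For $D\neq-3$ and $n=2,3,4$, row 2 gives a linear group with $g$ of type $\frac16(2,1^{(n-1)})$. Here $\Sigma_G(g)=\frac23,\frac23,\frac56$ respectively; for $n=2$ the reflection $g^3$ contributes $\frac16$. For $D=-3,-4,-8$ and any $n\geq2$, row 1 gives linear groups with the respective types
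\[
\tfrac16(1,1,0^{(n-2)}),\qquad\tfrac14(1,1,0^{(n-2)}),\qquad\tfrac18(1,3,0^{(n-2)}).
\]
These also generate groups without quasi-reflections.
\end{proof}

\begin{remark}
Let $D=-8$ and $n\geq10$. The only critical type is $\frac18(1,3,0^{(n-2)})$, and $\Gamma\backslash\CHn$ is canonical if and only if the fixed locus of each such $g\in\Gamma$ lies on a mirror. Indeed, a mirror containing $\Fix(g)$ is orthogonal to an $E$-rational line in the plane $\QQ(\ee(\frac18))\subset W$ on which $\tilde g$ acts by $\ee(\frac18)$. These lines are permuted by $g$ in cycles of length $4$. So one such mirror gives $\Sigma_G(g)\geq\frac12+\frac48$.
\end{remark}

\section{The boundary}\label{SecBd}
We recall the local structure of $(\Gamma\backslash\CHn)^*$; see \cite{AMRT} and \cite[\S4]{Beh}. A cusp is given by an isotropic line $I\subset W$. Represent each element of its stabiliser $\Gamma_I$ by the similitude which is the identity on $I$. The similitude factor is then a homomorphism $\Gamma_I\to\RR_{>0}$. It is trivial on the elements coming from $U(\Lambda)$, which form a subgroup of finite index, so it is trivial.

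Hence, in Siegel domain coordinates $(t,z)\in\CC\times\CC^{n-1}$, an element of $\Gamma_I$ acts by
\[
(t,z)\longmapsto(t+\ell(z)+c,\ Xz+y).
\]
Here $X$ is the induced $E$-linear isometry of $I^\perp/I$, and $\ell$ is a linear form which vanishes if $y=0$. The elements with $X=1$ and $y=0$ form an infinite cyclic group $Z$. We scale $t$ so that $Z$ acts by integral translations and $\ee(t)\to0$ at the cusp. Over the cusp, $(\Gamma\backslash\CHn)^*$ is the quotient by $\Gamma_I/Z$ of a neighbourhood of $\{0\}\times\CC^{n-1}$ in the space with coordinates $(\ee(t),z)$.

\begin{proposition}\label{PropBd}
The types of elements of $\Gamma_I/Z$ at fixed boundary points are, as $\Gamma$ varies, exactly the tuples $(x_1,\dots,x_n)$ such that
\begin{itemize}
\item[(i)] the multiset $\{x_2,\dots,x_n\}$ is a sum of $H$-orbits, and
\item[(ii)] the normal exponent $x_1$ lies in the subgroup of $\QQ/\ZZ$ generated by $x_2,\dots,x_n$.
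\end{itemize}
All of them occur for linear groups.
\end{proposition}
\begin{proof}
Let $g$ fix $(0,z_0)$. Its exponents along the boundary are those of the $E$-linear map $X$, which gives (i). Let $l$ be the order of $X$. Then $g^l$ has trivial linear part and fixes $z_0$, so it lies in $Z$. This gives (ii).

Conversely, take a positive definite lattice $K$ with an isometry $X$ that has exponents $x_2,\dots,x_n$, constructed by trace forms as in Lemma \ref{LemReal}. Let $l$ be the order of $X$. Let $\Lambda$ be the orthogonal sum of a hyperbolic plane and $K$, and let $I$ be an isotropic line in the plane. Let $u\in U(\Lambda)$ be the positive generator of the translations in $t$. Choose a multiple $N\geq3$ of $l$, and let $\Gamma(N)\subset U(\Lambda)$ be the principal congruence subgroup. Its stabiliser of $I$ is unipotent, and its translations in $t$ are the powers of $u^N$.

Put $g=(1\oplus X)u^{Nx_1}$ and let $\Gamma$ be the image of $\Gamma(N)\langle g\rangle$. Since $g^l\in\langle u^N\rangle$, we have $Z=\langle u^N\rangle$. So $g$ has type $(x_1,\dots,x_n)$ at the point $(0,0)$.
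\end{proof}

\begin{theorem}\label{ThmAll}
Let $\Gamma$ be an arithmetic group over an imaginary quadratic field. The non-canonical locus of $(\Gamma\backslash\CHn)^*$ consists of the points whose local stabiliser $G$ contains a critical element $g$ with $\Sigma_G(g)<1$. In the interior the critical types are given by Theorem \ref{ThmList}. At the boundary they are given by Proposition \ref{PropBd}, with the $H$-orbits taken from row 1 of Table \ref{Tab}. In particular:
\begin{itemize}
\item[(i)] If $D\neq-3,-4,-8$, all boundary points are canonical.
\item[(ii)] All discrepancies are at least $-\frac23$, and each component of the non-canonical locus has codimension at most $6$.
\end{itemize}
\end{theorem}
\begin{proof}
The description follows from Proposition \ref{PropRT}, Theorem \ref{ThmList} and Proposition \ref{PropBd}.

If $D\neq-3,-4,-8$, the only $H$-orbits in row 1 are $\{0\}$ and $\{\frac12\}$. By Proposition \ref{PropBd}(ii) all exponents of a boundary element with $\Sigma(g)<1$ are then $0$ or $\frac12$. Such an element is not critical, which proves (i).

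For (ii) it suffices to show that a critical element has $\Sigma(g)\geq\frac13$ and at most six non-zero exponents. In the interior this is read off from Theorem \ref{ThmList}. At the boundary it is clear if all exponents lie in $\frac1w\ZZ$. Otherwise one of the pairs in row 1 occurs, so $\Sigma(g)\geq\frac12$. In that case $X$ has at most three non-zero exponents.
\end{proof}

Theorems \ref{ThmInt} and \ref{ThmAll} together prove Theorem A. The discrepancy $-\frac23$ is attained for every $D$, by the type $\frac16(1,1,0)$ from row 1 or row 11.

\section{Other CM fields}\label{SecCM}
Now let $E$ be any CM field of degree at most $2d$. It is exceptional if and only if some $H$-orbit $T\neq\{0\},\{\frac12\}$ has $\Sigma(T)<1$. It contains no imaginary abelian field if and only if $-1\in H$. In that case $H$ has index at most $d$, and $E$ is not exceptional.

We use the following consequence of a theorem of Bourgain \cite{Bou}. For every $\delta>0$ there is an $M_0$ such that
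\[
\Bigl|\sum_{c\in J}\ee(ac/M)\Bigr|\leq\tfrac12\#J
\]
whenever $M\geq M_0$, $(a,M)=1$, and $J\subset(\ZZ/M\ZZ)^*$ is a subgroup with $\#J>M^\delta$.

\begin{lemma}\label{LemB}
For $\varepsilon>0$ there is a constant $C'_\varepsilon$ with the following property. If $T$ is an $H$-orbit with $\sum_{t\in T}\|t\|\leq2$, then the order $M$ of its elements is at most $B=C'_\varepsilon d^{1+\varepsilon}$.
\end{lemma}
\begin{proof}
We have $\sum_{t\in T}\cos2\pi t\geq\#T-4\pi$, and this exceeds $\frac12\#T$ once $\#T\geq26$. So $\#T\ll_\delta M^\delta$ for every $\delta>0$. The claim follows from $M^{1-\delta}\ll_\delta\varphi(M)\leq2d\,\#T$.
\end{proof}

Bourgain's theorem is needed only for the exponent. The trivial estimate $\#T\leq\sqrt{8M}$ already bounds $M$ in terms of $d$.

\begin{lemma}\label{LemMax}
Suppose that $-1\in H$. Then every non-zero $H$-orbit contains an element $t$ with $\|t\|\geq1/m_d$.
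\end{lemma}
\begin{proof}
Let $M$ be the order of the elements of the orbit; we may assume $M\geq3$. Write $\#H_M=2r$. Then $y=\varphi(M)/r$ is an even integer and $y\leq2d$. The orbit contains some $t$ with $\|t\|\geq a/M$, where $a$ is the $r$th positive integer prime to $M$. So it suffices to find an integer $N\geq M/a$ with $\varphi(N)\leq y$. If $r=1$ we take $N=M$.

Let $r\geq2$ and write $\psi(j)=j/\varphi(j)$. List the prime factors of $M$ in increasing order, and let $P$ be the product of the longest initial segment with $\varphi(P)\leq r$. Let $Q$ be the product of the remaining primes. They are all at least $5$.

We claim that $a\geq r\psi(P)/2$. This is clear if $P=1$. Otherwise put $u=\lfloor r/\varphi(P)\rfloor\geq1$. If $r=u\varphi(P)$, then $a\geq uP-1\geq uP/2$. If not, then $a>uP\geq(u+1)P/2$. This proves the claim, and hence $M/a\leq2y\,\psi(Q)$.

If $Q$ has at most two prime factors, then $\psi(Q)\leq\frac{35}{24}<\frac32$, and we take $N=3y$. Otherwise let its prime factors be $q_0<\dots<q_l$ with $l\geq2$. Let $p_1=2,p_2=3,\dots$ be the primes, so that $q_i\geq p_{i+3}$, and put $R=p_1\cdots p_{l+1}$. Since $\varphi(Pq_0)>r$, we have $y>\prod_{i\geq1}(q_i-1)$. Therefore
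\[
\frac y{\varphi(R)}>\frac{(p_{l+2}-1)(p_{l+3}-1)}8>7,\qquad\psi(Q)\leq\frac{\psi(R)}3\cdot\frac76\cdot\frac{11}{10}.
\]
So $N=R\lfloor y/\varphi(R)\rfloor$ satisfies $\varphi(N)\leq y$ and $N\geq\frac78y\,\psi(R)>\frac{77}{90}y\,\psi(R)\geq2y\,\psi(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Let $T\neq\{0\},\{\frac12\}$ be an $H$-orbit with $\Sigma(T)<1$. If $\#T\geq2$, let $S$ consist of $T$ and any positive number of zeros. If $\#T=1$, then $E$ contains $w\geq4$ roots of unity, and we use $\{\frac1w,\frac1w\}$ in place of $T$. The non-zero elements of $S$ all have the same order, so no power of an element with spectrum $S$ is a quasi-reflection. Now apply Lemma \ref{LemReal} with $\alpha=1$, and Proposition \ref{PropRT}.

For (ii) and (iii) let $S$ be the spectrum of a critical element. By Proposition \ref{PropRT} it suffices to bound $n$.

(ii) If $O_0=\{0\}$, then $S$ is a sum of $H$-orbits, each equal to $\{0\}$ or $\{\frac12\}$. This is impossible for a critical element, so $\#O_0\geq2$.

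Let $O\subset S$ be an orbit with $k\geq2$ points and let $1\neq\tau\in A_O$. We have $\sum_{x\in O}\|\tau x-x\|\leq2\Sigma(O)<2$. By Lemmas \ref{LemDiff} and \ref{LemB} each term is at least $1/B$, so $\Sigma(O)\geq k/(2B)$. In particular $\#O_0<2B$.

Let $z\in S$ be a fixed point. Then $z\neq0$, and $O_0-z$ is an $H$-orbit containing $-z$. If $z\leq1/(2B)$, the sum of $\|t\|$ over this $H$-orbit is at most $\Sigma(O_0)+z\,\#O_0<2$. Lemma \ref{LemB} would then give $z\geq1/B$. So $z>1/(2B)$. Altogether $1>\Sigma(S)\geq(n+1)/(2B)$.

(iii) Put $m=m_d$. The element $-1\in H$ acts by $\iota x=c-x$, where $c\in O_0$. As real numbers, $x+\iota x$ equals $c$ for $x\in[0,c]$ and $1+c$ for $x\in(c,1)$. If $j$ elements of $S$ lie in $(c,1)$, it follows that
\[
2\Sigma(S)=(n+1)c+j<2 .
\]
So $j\leq1$, and $c>0$ because $S$ has at least two non-zero elements. An element of $S$ in $(c,1)$ is fixed by $\iota$. As the action is abelian and $\iota0\neq0$, such an element is not in $O_0$. Thus $O_0\subset[0,c]$, and $\|\chi(\sigma)c\|=\|\sigma c-\sigma0\|\leq c$ for all $\sigma$. Lemma \ref{LemMax} gives $c\geq1/m$, so $n+1\leq2m-1$.

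Suppose that $n+1=2m-1$. Then $j=0$. Since $n+1$ is odd, $\iota$ has a fixed point in $S$, and this can only be $c/2$. By commutativity $c/2$ is fixed by $\sG$. Hence $\|\chi(\sigma)\cdot\frac c2\|=\|\frac c2-\sigma0\|\leq\frac c2$ for all $\sigma$. Lemma \ref{LemMax} now gives $c\geq2/m$ and $n+1<m$, a contradiction. So $n\leq2m-3$.

For sharpness let $d\geq2$ and $F=\QQ(\cos\frac{2\pi}m)$. This field has degree between $2$ and $d$. Take an odd prime $p$ that splits completely in $F$. Choose a totally positive $a\in F$ with valuation $1$ at one prime above $p$ and $0$ at another. Then $E=F(\sqrt{-a})$ is not Galois over $\QQ$, so $E\cap\Qab=F$. The conjugates of $\alpha=1+\ee(-\frac1m)$ over $E$ are $\alpha$ and $\alpha\,\ee(\frac1m)$. Apply Lemma \ref{LemReal} to $m-1$ copies of $\{0,\frac1m\}$. This gives a quotient of dimension $2m-3$ with the non-canonical singularity $\frac1m(1^{(m-1)},0^{(m-2)})$.
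\end{proof}

\begin{remark}
The remaining arithmetic lattices of $PU(n,1)$ come from central simple algebras of degree $n+1$ over a CM field $E$, with an involution of the second kind. The reduced characteristic polynomial of $\tilde g$ still has coefficients in $E$, so the spectrum is invariant under \eqref{EqAction}. The sufficient conditions in Theorem \ref{ThmInt} and Theorem B use nothing else about $\Gamma$, so they hold for these lattices as well.
\end{remark}

\begin{thebibliography}{AMRT}
\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Beh]{Beh} N.~Behrens, \emph{Singularities of ball quotients}, Geom. Dedicata 159 (2012), 389--407; arXiv:1007.4736.
\bibitem[Bor]{Bor} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. 224 (1966), 78--89.
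\bibitem[Bou]{Bou} J.~Bourgain, \emph{Exponential sum estimates over subgroups of $\ZZ_q^*$, $q$ arbitrary}, J. Anal. Math. 97 (2005), 317--355.
\bibitem[ES]{ES} V.~Emery and M.~Stover, \emph{Covolumes of nonuniform lattices in $PU(n,1)$}, Amer. J. Math. 136 (2014), 143--164.
\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek and G.K.~Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007), 519--567.
\bibitem[HM1]{HM1} S.~Horinaga and Y.~Maeda, \emph{On the singularities and the Kodaira dimension of unitary Shimura varieties}, arXiv:2609.18146.
\bibitem[HM2]{HM2} S.~Horinaga and Y.~Maeda, \emph{The Kodaira dimension of modular varieties of tube type}, arXiv:2611.41633.
\bibitem[IR]{IR} Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $SL(3,\CC)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.
\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
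\bibitem[Mae]{Mae} Y.~Maeda, \emph{The singularities and Kodaira dimension of unitary Shimura varieties}, arXiv:2008.08095.
\bibitem[Rei]{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.
\bibitem[Tai]{Tai} Y.-S.~Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. 68 (1982), 425--439.
\bibitem[Wat]{Wat} M.P.~Watson, \emph{Singularities of ball quotients}, Ph.D. thesis, University of Colorado, 2026.
\bibitem[Yas]{Yas} T.~Yasuda, \emph{Motivic integration over Deligne--Mumford stacks}, Adv. Math. 207 (2006), 707--761.
\end{thebibliography}

\end{document}
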